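\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sCd}{\mathscr{C}^\dagger}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\oW}{\mathsf{W}}
\newcommand{\oS}{\mathsf{S}}
\newcommand{\oT}{\mathsf{T}}
\newcommand{\ob}{\mathfrak{o}}
\newcommand{\tho}{\text{\th}}
\renewcommand{\Re}{\operatorname{Re}}
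\renewcommand{\Im}{\operatorname{Im}}

\title{The Aksteiner--Andersson--B\"ackdahl identity:\\ its nonlinear form and its converse on the Kerr spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aksteiner, Andersson and B\"ackdahl showed that on a vacuum type D background, the Debye metric $\cM\psi$ of the two extreme linearized Weyl scalars $\psi$ is, up to gauge, a Lie derivative of the linearized metric. We strengthen this result in two ways. First, we show that it is the linearization of an exact identity which holds for every metric of Petrov type I, II or D, without field equations. On Einstein spacetimes this gives exact Teukolsky--Starobinsky identities. Second, we prove a converse on the rotating Kerr exterior. A smooth solution $\psi$ of the Teukolsky equations comes locally from a real vacuum perturbation if and only if $\Im\cM\psi$ is pure gauge. The two classical Teukolsky--Starobinsky identities imply this condition up to exactly four real constants, and even the full set of five identities does not imply it. On regions made of complete spheres the constants vanish, and the two classical identities are sufficient. No mode decomposition or decay assumption is used.
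\end{abstract}

\section{Introduction}

In this paper we give two extensions of an identity due to Aksteiner, Andersson and B\"ackdahl \cite{AAB}. Let $h_{ab}$ solve the linearized vacuum equations on a vacuum spacetime of Petrov type D, and let $\psi=(\dot\Psi_0,\dot\Psi_4)$ be its extreme Weyl scalars. The identity reads
\begin{equation}\label{eq:AAB}
(\cM\psi)_{ab}=\nabla_{(a}\cA_{b)}+\tfrac c2\Lie_\xi h_{ab}.
\end{equation}
Here $\cM$ is a second order operator, $\cA^a$ is a complex vector field of third order in $h$, $\xi^a$ is a Killing field and $c$ is a constant. On Kerr, $\xi=\partial_t$ and $c=M/27$.

Our first result is that on an Einstein spacetime of type I, II or D there is a vector field $\xi$, built from the curvature, for which
\begin{equation}\label{eq:exactE}
(\cM\psi)_{ab}=\tfrac c2\Lie_\xi g_{ab}
\end{equation}
holds exactly. Now $\psi=(\Psi_0,\Psi_4)$ consists of Weyl scalars of $g$ itself. Equation \eqref{eq:AAB} is the first variation of \eqref{eq:exactE}. Our second result is that on Kerr the imaginary part of \eqref{eq:AAB}, together with the Teukolsky master equations (TME) \cite{Teu}, is the complete set of local conditions on $\psi$.

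The second result answers a question raised in the conclusions of \cite{AAB}. Coll, Fayos and Ferrando \cite{CFF} proved that the Maxwell equations are equivalent, modulo charge, to the TME and three Teukolsky--Starobinsky identities (TSI). For gravity, the self-dual curvature of \eqref{eq:AAB} consists of the two classical TSI \cite{TP,SC} and three further equations, which contain the real vector field $V=\Im\cA$. The question is whether the TME and these five TSI are equivalent to linearized gravity. We find that the answer is no locally, and yes on regions made of complete spheres.

The identity \eqref{eq:AAB} has been used to construct symmetry operators \cite{AB16}, a complete set of gauge invariants \cite{AB18,AABKW}, and sourced metric perturbations \cite{WKD}. There is also a large literature on recovering a metric from a Weyl scalar by means of Debye potentials, see \cite{Wald78,KC,Ori,PW,HT,BGL}. For modes of nonzero frequency the sufficiency of the classical TSI follows from that theory, since $\Lie_\xi$ can then be inverted. The difficulty in the general case lies in the kernel of $\Lie_\xi$, and that is where the obstruction appears.

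The closest earlier work on the nonlinear side that we know of is the following. Candidates for a Killing spinor built from the Weyl spinor appear in \cite{BVK}. The Bianchi identities in a dyad with $\Psi_1=\Psi_3=0$ are studied in \cite{Ner}, and curvature invariants which linearize to gauge invariants are given in \cite{AB18}. A TSI near Kerr with schematic error terms is proved in \cite[Proposition 5.4.1]{GKS}. Dias and Santos \cite{DS} apply the commutator in Lemma~\ref{lem:comm} below to a two-form aligned with the Maxwell field, and linearize it to reconstruct Kerr--Newman perturbations of nonzero frequency. They also use eigenforms of the Weyl tensor to treat the neutral limit. The idea of linearizing that commutator is therefore not new. What we add is its exact evaluation in terms of $\Psi_0$, $\Psi_4$ and an arbitrary Ricci tensor.

We now state the results. Suppose that the map $\varphi_{AB}\mapsto\Psi_{AB}{}^{CD}\varphi_{CD}$ has a simple nonzero eigenvalue at a point, which is the case for Petrov types I, II and D. Near that point there is a dyad $(o,\iota)$ in which $\Psi_1=\Psi_3=0$ and the eigenvalue is $-2\Psi_2$. Fix a constant $c\neq0$ and a cube root, and set
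\begin{equation}\label{eq:defs}
\kappa_1=(c/\Psi_2)^{1/3},\qquad \kappa_{AB}=-2\kappa_1o_{(A}\iota_{B)},\qquad \xi_{AA'}=\nabla^B{}_{A'}\kappa_{AB}.
\end{equation}
We identify a pair $\psi=(\psi_0,\psi_4)$ with the symmetric spinor $\psi_{ABCD}$ whose components are $(\psi_0,0,0,0,\psi_4)$. Let $\cQ$ multiply the four unprimed dyad components of a spinor of valence $(3,1)$ by $1,-\frac13,\frac13,-1$. With the curl operators $\sC,\sCd$ of Section~\ref{sec:prel}, define
\begin{equation}\label{eq:M}
\cM\psi=\sCd\bigl(\kappa_1^4\,\cQ\,\sCd\psi\bigr).
\end{equation}
On a vacuum type D spacetime this is the operator in \eqref{eq:AAB}, see Remark~\ref{rem:same}.

\begin{theorem}[Exact identity]\label{thm:exact}
Let $g_{ab}$ be any smooth Lorentzian metric as above, with trace-free Ricci spinor $\Phi_{ABA'B'}$, and let $\psi=(\Psi_0,\Psi_4)$. Then
\begin{equation}\label{eq:exact}
\cM\psi=\tfrac c2\Lie_\xi g+\mathcal N\Phi ,
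\end{equation}
where
\[
(\mathcal N\Phi)_{ABA'B'}=\bigl(\sCd(\kappa_1^4\cQ\sC\Phi)\bigr)_{ABA'B'}-3c\,\kappa_{(A}{}^{C}\Phi_{B)CA'B'} .
\]
\end{theorem}

For the second result, a \emph{vacuum perturbation} is a smooth solution of the linearized vacuum equations on Kerr. Let $\cD$ be the four-dimensional real space of gauge classes spanned by the variations of mass, rotation, NUT charge and acceleration in the Pleba\'nski--Demia\'nski family.

\begin{theorem}[Converse]\label{thm:conv}
Consider the Kerr exterior $r>r_+$ with $0<|a|\le M$. Let $p$ be a point of it, and let $\psi=(\psi_0,\psi_4)$ be a smooth solution of the TME near $p$.
\begin{enumerate}
\item[(a)] Near $p$, $\psi$ is the pair of extreme Weyl scalars of a real vacuum perturbation if and only if $\Im(\cM\psi)_{ab}=\nabla_{(a}V_{b)}$ near $p$ for some real vector field $V$.
\item[(b)] If $\psi$ satisfies the two classical TSI, the gauge class $\ob(\psi)$ of $\Im\cM\psi$ near $p$ lies in $\cD$. Every element of $\cD$ occurs in this way.
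\item[(c)] If $p$ is not on the axis, there are a solution $\psi$ of the TME and a real divergence-free $V$ near $p$ which satisfy all five TSI and have $\ob(\psi)\ne0$.
\item[(d)] Let $\Omega=O\times S^2$, where $O$ is a connected, simply connected open set in the $(t,r)$ half-plane $r>r_+$. A smooth solution of the TME on $\Omega$ is the pair of extreme Weyl scalars of a real vacuum perturbation on all of $\Omega$ if and only if it satisfies the two classical TSI.
\end{enumerate}
\end{theorem}

\begin{remark}
Wald \cite{Wald73} showed that $\cD$ is the space of real vacuum perturbations with $\psi=0$, modulo gauge. Combined with parts (a) and (b), this gives an exact sequence of germs
\[
0\to\cD\to\frac{\{\text{real vacuum perturbations}\}}{\text{gauge}}\to\{\text{solutions of TME and classical TSI}\}\xrightarrow{\ \ob\ }\cD\to0 .
\]
The same space thus measures the failure of uniqueness and the failure of existence. Part (d) applies in particular to the whole exterior, with no restriction on growth.
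\end{remark}

\subsection*{Overview of this paper}
Section~\ref{sec:prel} fixes the spinor conventions. Theorem~\ref{thm:exact} and its consequences are proved in Section~\ref{sec:exact}. Section~\ref{sec:lin} collects the facts about linearized gravity on Kerr that we need, and Theorem~\ref{thm:conv} is proved in Section~\ref{sec:conv}. The main step there is the computation of the homology of the Teukolsky--Starobinsky operator on stationary fields. It uses a lemma on spin-weighted functions, which is proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prel}

\subsection{Fundamental spinor operators}
We follow the conventions of \cite{PR,AAB}. On symmetric spinors, $\sT$ is the totally symmetrized derivative, and
\begin{align*}
(\sC\varphi)_{A_1\dots A_{k+1}}{}^{A'_1\dots A'_{l-1}}&=\nabla_{(A_1}{}^{B'}\varphi_{A_2\dots A_{k+1})}{}^{A'_1\dots A'_{l-1}}{}_{B'},\\
(\sCd\varphi)_{A_1\dots A_{k-1}}{}^{A'_1\dots A'_{l+1}}&=\nabla^{B(A'_1}\varphi_{A_1\dots A_{k-1}B}{}^{A'_2\dots A'_{l+1})}.
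\end{align*}
Every metric satisfies the Bianchi identity $\sCd\Psi=\sC\Phi$. The following commutator is standard, cf.\ \cite{ABB}.

\begin{lemma}\label{lem:comm}
For any symmetric $\kappa_{AB}$, the vector field $\xi=\sCd\kappa$ is divergence-free, and
\[
(\sCd\sT\kappa)_{ABA'B'}=\tfrac13(\Lie_\xi g)_{ABA'B'}-2\kappa_{(A}{}^C\Phi_{B)CA'B'} .
\]
\end{lemma}
\begin{proof}
Since $\xi$ is the divergence of a two-form, $\nabla_a\xi^a=0$, and hence $\Lie_\xi g=2\sT\xi$. Apply $\nabla^A{}_{B'}$ to
\[
\nabla_{AA'}\kappa_{BC}=(\sT\kappa)_{ABCA'}-\tfrac23\epsilon_{A(B}\xi_{C)A'}
\]
and symmetrize over $A'B'$. The right side becomes $\sCd\sT\kappa-\frac23\sT\xi$. By the Ricci identity the left side becomes $-\Box_{A'B'}\kappa_{BC}=-2\kappa_{(B}{}^E\Phi_{C)EA'B'}$.
\end{proof}

\subsection{Dyad components}
For a dyad with $o_A\iota^A=1$, write
\[
\nabla_ao^B=\omega_ao^B-\Gamma_a\iota^B,\qquad \nabla_a\iota^B=-\omega_a\iota^B-\Gamma'_ao^B .
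\]
For $\varphi$ with $k$ symmetric unprimed indices, $\varphi_i$ denotes its contraction with $i$ factors $\iota$ and $k-i$ factors $o$. Primed indices are left free and are suppressed. In the notation of \cite{GHP}, $\Gamma_0=(\kappa,\sigma)$, $\Gamma_1=(\rho,\tau)$, $\Gamma'_0=(\tau',\rho')$ and $\Gamma'_1=(\sigma',\kappa')$.

Let $\varphi$ have valence $(k,0)$, and put $\Theta_a\varphi_i=(\nabla_a-(k-2i)\omega_a)\varphi_i$. The Leibniz rule and $\epsilon^{AB}=o^A\iota^B-\iota^Ao^B$ give
\begin{subequations}\label{eq:comp}
\begin{align}
(\nabla_a\varphi)_i&=\Theta_a\varphi_i+(k-i)\Gamma_a\varphi_{i+1}+i\,\Gamma'_a\varphi_{i-1},\\
(\sCd\varphi)_i&=(\nabla_1\varphi)_i-(\nabla_0\varphi)_{i+1},\\
(k+1)(\sT\varphi)_i&=(k+1-i)(\nabla_0\varphi)_i+i\,(\nabla_1\varphi)_{i-1}.
\end{align}
\end{subequations}

The dyad used in \eqref{eq:defs} exists for the following reason. The Weyl endomorphism is symmetric with respect to the nondegenerate form $\varphi_{AB}\chi^{AB}$. The eigenline of a simple eigenvalue is smooth and is orthogonal to the complementary invariant plane, so it is not null. It is therefore spanned by $o_{(A}\iota_{B)}$ for a smooth local dyad. The components of $\Psi_{ABCD}o^C\iota^D$ are $(\Psi_1,\Psi_2,\Psi_3)$, and those of $o_{(A}\iota_{B)}$ are $(0,-\frac12,0)$. Hence $\Psi_1=\Psi_3=0$ and the eigenvalue is $-2\Psi_2$.

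\section{The exact identity}\label{sec:exact}

Write $\Psi=\Psi^{\rm D}+\psi$, where $\Psi^{\rm D}$ has components $(0,0,\Psi_2,0,0)$. The next lemma shows that the failure of $\kappa_{AB}$ to be a Killing spinor is algebraically equivalent to the failure of $\Psi^{\rm D}$ to solve the spin-2 equation.

\begin{lemma}\label{lem:key}
With the definitions \eqref{eq:defs}, $\ \kappa_1^4\cQ\sCd\Psi^{\rm D}=-\frac{3c}2\sT\kappa$.
\end{lemma}
\begin{proof}
Let $U_a=-\nabla_a\log\kappa_1$, so that $\nabla_a\Psi_2=3U_a\Psi_2$. The components of $\kappa_{AB}$ are $(0,\kappa_1,0)$. By \eqref{eq:comp},
\begin{equation}\label{eq:nablaD}
\nabla_a\kappa=\kappa_1(2\Gamma_a,\,-U_a,\,2\Gamma'_a),\qquad \nabla_a\Psi^{\rm D}=3\Psi_2(0,\,\Gamma_a,\,U_a,\,\Gamma'_a,\,0),
\end{equation}
and therefore
\begin{align*}
\sT\kappa&=2\kappa_1\bigl(\Gamma_0,\ \tfrac13(\Gamma_1-U_0),\ \tfrac13(\Gamma'_0-U_1),\ \Gamma'_1\bigr),\\
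\sCd\Psi^{\rm D}&=3\Psi_2\bigl(-\Gamma_0,\ \Gamma_1-U_0,\ U_1-\Gamma'_0,\ \Gamma'_1\bigr).
\end{align*}
Apply $\kappa_1^4\cQ$ to the second line and use $\Psi_2\kappa_1^3=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The Bianchi identity is $\sCd\psi=\sC\Phi-\sCd\Psi^{\rm D}$. By Lemma~\ref{lem:key},
\begin{equation}\label{eq:first}
\kappa_1^4\cQ\sCd\psi=\tfrac{3c}2\sT\kappa+\kappa_1^4\cQ\sC\Phi .
\end{equation}
Now apply $\sCd$ and use Lemma~\ref{lem:comm}.
\end{proof}

\begin{remark}\label{rem:same}
For any pair $\psi$, \eqref{eq:comp} gives
\[
\cQ\sCd\psi=\bigl((\Theta_1-\Gamma'_0)\psi_0,\ -\tfrac13\Gamma'_1\psi_0,\ -\tfrac13\Gamma_0\psi_4,\ (\Theta_0-\Gamma_1)\psi_4\bigr).
\]
On an Einstein spacetime of type D, \eqref{eq:first} gives $\sT\kappa=0$, so $\Gamma_0=\Gamma'_1=0$. Then $\cQ\sCd\psi=\sCd(\psi_0,-\psi_4)$, and \eqref{eq:M} agrees with the definition in \cite[Theorem IV.1]{AAB}.
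\end{remark}

\begin{corollary}\label{cor:lin}
Let $g$ be an Einstein metric of type D, with any cosmological constant, and let $h_{ab}$ be any real symmetric tensor field. Denote by a dot the derivative along $g+\varepsilon h$ at $\varepsilon=0$. Then
\[
(\cM\dot\psi)_{ab}=\nabla_{(a}\cA_{b)}+\tfrac c2\Lie_\xi h_{ab}+(\mathcal N\dot\Phi)_{ab},\qquad \cA^a=c\,\dot\xi^a .
\]
For vanishing cosmological constant this is \cite[Theorem IV.1]{AAB}, with the same $\cA^a$.
\end{corollary}
\begin{proof}
The eigenvalue stays simple for small $\varepsilon$, locally, so we may differentiate the tensor equation \eqref{eq:exact} with $c$ fixed. Since $\psi=0$ and $\Phi=0$ at $\varepsilon=0$, the variations of the operators $\cM$ and $\mathcal N$ do not contribute. The derivative of $\Lie_\xi g$ is $\Lie_\xi h+\Lie_{\dot\xi}g$, which proves the formula.

In the notation of \cite{AAB} we have $\cQ=\mathcal K^1(\mathcal P^{3/2}-\mathcal P^{1/2})$, so the source terms agree. The difference of the two vector fields $\cA^a$ is then a linear differential operator which sends every $h$ to a Killing field. If $h$ is supported in a small ball, that Killing field vanishes on an open set, and hence everywhere. So the operator is zero.
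\end{proof}

For a divergence-free complex vector field $\xi$, the spinor Lie derivative of $\bar\Psi$ is
\[
\hat\Lie_\xi\bar\Psi_{A'B'C'D'}=\xi^e\nabla_e\bar\Psi_{A'B'C'D'}+2\bar\Psi_{(A'B'C'}{}^{F'}(\sCd\xi)_{D')F'} .
\]

\begin{corollary}[Exact TSI]
Every Einstein metric of type I, II or D satisfies the five equations
\begin{equation}\label{eq:exactTSI}
\sCd\sCd\cM\psi=c\,\hat\Lie_\xi\bar\Psi .
\end{equation}
In the two extreme components, $\bar\Psi$ may be replaced by $\bar\psi$.
\end{corollary}
\begin{proof}
On an Einstein background, the valence $(0,4)$ part of the linearized Weyl tensor of a trace-free perturbation $G$ is $\frac12\sCd\sCd G$ \cite{BVK2}. For $G=\Lie_\xi g=\frac2c\cM\psi$ the linearized Weyl tensor is $\Lie_\xi C_{abcd}$. Its $(0,4)$ part is $\hat\Lie_\xi\bar\Psi$, because the product of a spinor of valence $(2,2)$ with $\Psi$ or $\bar\Psi$ has no $(0,4)$ part. Finally, by \eqref{eq:nablaD} and the form of $\Psi^{\rm D}$, neither term of $\hat\Lie_\xi\bar\Psi^{\rm D}$ has an extreme component.
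\end{proof}

\begin{remark}
For a vacuum metric close to Kerr, take $c=M/27$. Then $\Re\xi$ is close to $\partial_t$, and in coordinates where it equals $\partial_t$ we have exactly $\partial_tg_{ab}=\frac{54}M\Re(\cM\psi)_{ab}$. On Kerr itself $\Im\xi=0$, which explains why $\Im\cA=c\Im\dot\xi$ is gauge invariant.
\end{remark}

\section{Linearized gravity on Kerr}\label{sec:lin}

From now on $g$ is a Kerr metric with $0<|a|\le M$, in Boyer--Lindquist coordinates with $r>r_+$. We use the Kinnersley tetrad and put
\[
\Delta=r^2-2Mr+a^2,\qquad \zeta=r-ia\cos\theta=-3\kappa_1,\qquad \xi=\partial_t,\qquad c=\tfrac M{27},\qquad \oT=\tfrac c2\Lie_\xi .
\]
Spin-weighted scalars are regarded as sections of line bundles, so the axis is included. The TME are Teukolsky's wave equations \cite{Teu}, with $s=2$ for $\psi_0$ and $s=-2$ for $\zeta^4\psi_4$. A field is called stationary if $\oT$ annihilates it.

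\subsection{Debye potentials and the TSI}
For a complex perturbation $h$, let $\oW h$ be the pair of extreme components of its linearized Weyl spinor. The operator $\oW$ is complex linear and gauge invariant, and it maps vacuum perturbations to solutions of the TME. For any linear operator $\mathsf A$ we write $\overline{\mathsf A}f=\overline{\mathsf A\bar f}$.

We use the classical Debye potential formulas \cite{Wald78,KC}, reviewed in \cite{PW}, in the normalization of \cite{AAB}. If $\psi$ is any solution of the TME, then $\cM\psi$ is a complex vacuum perturbation,
\begin{equation}\label{eq:WM}
\oW\cM\psi=\oT\psi ,
\end{equation}
and $\oS=\overline\oW\cM$ is given in terms of GHP operators by
\begin{equation}\label{eq:S}
2\,\oS\psi=\bigl(\eth'^4(\kappa_1^4\psi_0)-\tho^4(\kappa_1^4\psi_4),\ \ \tho'^4(\kappa_1^4\psi_0)-\eth^4(\kappa_1^4\psi_4)\bigr).
\end{equation}
The two classical TSI are
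\begin{equation}\label{eq:TSI}
\oS\psi=\oT\bar\psi .
\end{equation}
They are the extreme components of the five TSI \cite[Corollary IV.7]{AAB},
\begin{equation}\label{eq:five}
\sCd\sCd\cM\psi=c\,\Lie_\xi\bar\psi+2i\,\sCd\sCd\sT V ,
\end{equation}
which we regard as equations for $\psi$ and a real vector field $V$.

Fix a point $p$. Let $\cF$ be the space of germs at $p$ of smooth solutions of the TME, and let $\cF_0$ be its stationary subspace. Let $\cH$ be the space of germs of complex vacuum perturbations modulo gauge. The operator $\oT$ commutes with all the operators above. By complex linearity, \eqref{eq:AAB} says that $\cM\oW=\oT$ on $\cH$. With \eqref{eq:WM}, this gives
\begin{equation}\label{eq:alg}
\cM\overline\oS=\oT\overline\cM:\ \bar\cF\to\cH,\qquad \oS\overline\oS=\oT^2:\ \bar\cF\to\bar\cF .
\end{equation}
We may therefore define
\[
\mathbb H=\ker(\oS|_{\cF_0})\big/\,\overline\oS\bar\cF_0 ,
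\]
and $\cM$ induces a linear map $\mathbb H\to\cH$.

\subsection{Type D perturbations}\label{sec:D}
We use the vacuum Pleba\'nski--Demia\'nski family \cite{PD} in the form \cite[eq.~(23)]{AB18}, with parameters $M$, $a$, NUT charge $N$ and acceleration $\alpha$. Its four variations at Kerr are annihilated by $\oW$. The values of the gauge invariants in \cite[eq.~(24)]{AB18} show that they are linearly independent modulo gauge on every open set. Their real span is $\cD$.

We also need their behaviour at the axis. The two half-axes lie at the roots $x_\pm$ near $\pm1$ of
\[
\Delta_x=1+2Nx/a-x^2+2\alpha Mx^3-\alpha^2a^2x^4 .
\]
The metric extends analytically to $x=x_\pm$ when the orbits of
\[
\eta_\pm=2|\Delta_x'(x_\pm)|^{-1}\bigl(\partial_\phi+a(1-x_\pm^2)\partial_t\bigr)
\]
are closed with period $2\pi$. To first order, $x_\pm=\pm1+N/a+\alpha M$ and
\[
\eta_\pm=\partial_\phi\pm2\bigl(\alpha M\partial_\phi-(N+\alpha aM)\partial_t\bigr).
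\]
Move the roots to $\pm1$ by an affine change of $x$. Then change $(t,\phi)$ linearly, keeping $\partial_t$ fixed, so that $\eta_+$ or $\eta_-$ becomes $\partial_\phi$. This gives each $d\in\cD$ two stationary analytic representatives $d_\pm$, each regular away from the opposite half-axis. They satisfy
\begin{equation}\label{eq:period}
d_+-d_-=\Lie_{\phi K}\,g,\qquad K=4\dot\alpha M\partial_\phi-4(\dot N+\dot\alpha aM)\partial_t .
\end{equation}

\section{The converse}\label{sec:conv}

Before proving Theorem~\ref{thm:conv}, we establish two solvability statements and a bound on $\dim\mathbb H$.

\begin{lemma}\label{lem:onto}
The map $\oT:\cF\to\cF$ is onto.
\end{lemma}
\begin{proof}
Let $\psi\in\cF$ and $\chi=\frac2c\int_{t(p)}^t\psi\,dt$. The Teukolsky operators commute with $\partial_t$, so they map $\chi$ to a stationary field. It is therefore enough to solve the stationary Teukolsky equations near $p$ with an arbitrary smooth right side.

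These are scalar equations on the space of orbits of $\xi$, with real principal symbol. We use \cite[Theorem 26.1.7]{Hor}, with the compact set there taken to be a point. It states that such an equation is solvable in $C^\infty$ near the point if no complete bicharacteristic stays over that point.

The bicharacteristics are projections of null geodesics of zero energy. If one stayed over a point, an orbit of $\xi$ would be a null pregeodesic. Along it, $\xi^a\xi_a=0$ and $\nabla_b(\xi^a\xi_a)\propto\xi_b$, so that $\partial_r(\xi^a\xi_a)=0$. But $\xi^a\xi_a=(\Delta-a^2\sin^2\theta)/|\zeta|^2$ has $r$-derivative $2(r-M)/|\zeta|^2>0$ at its zeros.
\end{proof}

\begin{lemma}\label{lem:primitive}
Let $d$ be a real, stationary, analytic vacuum perturbation near $p$. Then $d=\oT h$ for a real vacuum perturbation $h$ near $p$.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the linearized Einstein operator. The tensor $J=-\mathcal E(t\,d)$ is analytic and divergence-free. It is stationary because $\mathcal Ed=0$. If $k$ is stationary and $\mathcal Ek=J$, then $h=\frac2c(t\,d+k)$ has the required property. We construct $k$ by the Cauchy--Kovalevskaya theorem, applied to functions independent of $t$.

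Take Gaussian coordinates $(n,x^i)$ based on the timelike hypersurface $\Sigma=\{r=r(p)\}$, with $\xi$ one of the coordinate fields. Let $\gamma$ and $D$ be the induced metric and connection. We seek $k$ with $k_{nb}=0$ and with data
\[
k_{ij}=w\gamma_{ij},\qquad \partial_nk_{ij}=D_{(i}X_{j)}-\tfrac13\gamma_{ij}D^lX_l\qquad\text{on }\Sigma .
\]
Put $E=\mathcal Ek-J$. The four constraints $E_{nb}|_\Sigma=0$ form a second order system for $(w,X)$. Up to nonzero factors, its principal part is
\[
D^iD_iw,\qquad D^iD_iX_j+\tfrac13D_jD^iX_i .
\]
Every non-null covector on $\Sigma$ is non-characteristic for this system. The plane of covectors annihilating $\xi$ contains non-null ones. Hence the constraints have a stationary analytic solution near $p$.

The equations $E_{ij}=\frac12g_{ij}E^a{}_a$ prescribe the tangential part of the linearized Ricci tensor. They determine $\partial_n^2k_{ij}$, and so have a stationary analytic solution with the chosen data. They also express $E_{ij}$ algebraically in terms of $E_{nn}$. Thus $\nabla^aE_{ab}=0$ is a homogeneous first order Cauchy--Kovalevskaya system for $E_{nb}$ with zero data. It follows that $E=0$.
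\end{proof}

\begin{lemma}\label{lem:dim}
$\dim_{\mathbb C}\mathbb H\le4$.
\end{lemma}
\begin{proof}
Let $\eth_\pm$ be the spin raising and lowering operators of the unit sphere, and let $L$ be the Casimir operator, as in Appendix~\ref{app}. Replace $\phi$ by $\phi-\int a\,dr/\Delta$, so that $l^a\nabla_a=\partial_r$ on stationary scalars. Put $Z=2a\partial_\phi$ and represent $\psi$ by $(v,u)=(\psi_0,\zeta^4\psi_4)$. The stationary TME are $\cO_+v=0$ and $\cO_-u=0$, where
\[
\cO_+=\Delta\partial_r^2+(3\Delta'-Z)\partial_r+6-L,\qquad \cO_-=\Delta\partial_r^2-(\Delta'+Z)\partial_r+2-L .
\]
The Leibniz rule gives $\partial_r^4\cO_-=\cO_+\partial_r^4$.

In the Kinnersley tetrad, $\tho^4u=\partial_r^4u$ and $\eth^4u=\frac14\bar\zeta^{-4}\eth_+^4u$ for stationary $u$. Hence \eqref{eq:S} and its complex conjugate have two consequences.
\begin{itemize}
\item An element $(0,u)$ of $\cF_0$ lies in $\ker\oS$ if and only if $\partial_r^4u=0$ and $\eth_+^4u=0$.
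\item If $w$ is stationary of spin weight $2$ and $\cO_-w=0$, then $(4\partial_r^4w,\eth_-^4w)\in\overline\oS\bar\cF_0$.
\end{itemize}

Let $z=r-M$ and $b=M^2-a^2$, so that $\Delta=z^2-b$. For a cubic $u=\sum_{j=0}^3u_jz^j$ with coefficients on the sphere, $\cO_-u=0$ reads
\begin{equation}\label{eq:tri}
\begin{aligned}
(L-2)u_3&=0,& Lu_2&=-3Zu_3,\\
Lu_1&=-2Zu_2-6bu_3,\qquad& (L-2)u_0&=-Zu_1-2bu_2 .
\end{aligned}
\end{equation}
This system is triangular with elliptic diagonal. So $\cO_-$ maps germs of cubics onto germs of cubics, in every spin weight.

Now let $(v,u)\in\ker(\oS|_{\cF_0})$, and choose a stationary $w$ with $4\partial_r^4w=v$. Then $4\partial_r^4\cO_-w=\cO_+v=0$, so $\cO_-w$ is a cubic. After subtracting a cubic from $w$ we have $\cO_-w=0$. Every class in $\mathbb H$ therefore has a representative with $v=0$. If $C^s$ denotes the space of cubic solutions of \eqref{eq:tri} of spin weight $s$, we obtain a surjection
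\begin{equation}\label{eq:surj}
\ker(\eth_+^4|_{C^{-2}})\big/\,\eth_-^4C^2\longrightarrow\mathbb H .
\end{equation}

The substitution
\begin{align*}
f_0&=u_2+\tfrac32Zu_3,& \hat f_0&=u_1-\tfrac32(Z^2-2b)u_3,\\
f_1&=u_3,& \hat f_1&=u_0-\tfrac12Z\hat f_0+\tfrac12(Z^2-2b)f_0
\end{align*}
is invertible and commutes with $\eth_\pm$. It splits \eqref{eq:tri} into the two systems
\[
\bigl(L-\ell(\ell+1)\bigr)f_\ell=0,\qquad \bigl(L-\ell(\ell+1)\bigr)\hat f_\ell=q_\ell f_\ell,\qquad \ell=0,1,
\]
where $q_0=-2Z$ and $q_1=-\frac32Z(Z^2-4b)$.

By Lemma~\ref{lem:sphere}, each system contributes at most $2\dim\ker q_\ell$ to the dimension of the left side of \eqref{eq:surj}. Here $q_\ell$ acts on the spherical harmonics of degree $\ell$, on which $Z=2iam$ with $|m|\le\ell$. For $\ell=0$ the kernel has dimension one. For $\ell=1$ the eigenvalues are $0$ and $\pm12iaM^2$, so the kernel again has dimension one.
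\end{proof}

\begin{corollary}\label{cor:iso}
The operator $\cM$ induces an isomorphism $\mathbb H\to\cD\otimes\mathbb C$.
\end{corollary}
\begin{proof}
Let $d\in\cD$. By Section~\ref{sec:D} it has a stationary analytic representative near $p$, so $d=\oT h$ by Lemma~\ref{lem:primitive}. The field $\beta=\oW h$ satisfies
\begin{equation}\label{eq:cycle}
\oT\beta=\oW d=0,\qquad \cM\beta=d\ \text{ in }\cH,\qquad \oS\beta=\overline\oW d=0 .
\end{equation}
So the image of $\mathbb H\to\cH$ contains the four-dimensional space $\cD\otimes\mathbb C$. The claim follows from Lemma~\ref{lem:dim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
\emph{Parts (a) and (b).} Let $\psi\in\cF$ satisfy \eqref{eq:TSI}. By Lemma~\ref{lem:onto}, $\psi=\oT\chi_1$ with $\chi_1\in\cF$. Put $\beta=\psi-\overline\oS\bar\chi_1$. From \eqref{eq:TSI} and \eqref{eq:alg},
\[
\oT\beta=\oT\psi-\overline\oS\bar\psi=0,\qquad \oS\beta=\oS\psi-\oT\bar\psi=0,\qquad \cM\beta=2i\Im\cM\psi\ \text{ in }\cH .
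\]
Corollary~\ref{cor:iso} shows that the real class $\ob(\psi)$ lies in $\cD$. Conversely, for $d\in\cD$ and $\beta$ as in \eqref{eq:cycle}, the field $\psi=i\beta$ solves \eqref{eq:TSI} and has $\ob(\psi)=d$. This proves (b).

The condition in (a) is necessary, since it is the imaginary part of \eqref{eq:AAB}. Suppose that it holds. Applying $\overline\oW$ to $2i\Im\cM\psi=\cM\psi-\overline\cM\bar\psi$ gives \eqref{eq:TSI}, so the construction above applies, with $\cM\beta=0$ in $\cH$. By Corollary~\ref{cor:iso}, $\beta=\overline\oS\bar\chi_2$ for some $\chi_2\in\cF_0$. Then $\chi=\chi_1+\chi_2$ satisfies $\oT\chi=\psi=\overline\oS\bar\chi$. The real vacuum perturbation
\begin{equation}\label{eq:h}
h=\Re\cM\chi
\end{equation}
has $\oW h=\frac12(\oT\chi+\overline\oS\bar\chi)=\psi$. This proves (a).

\emph{Part (c).} Off the axis, use the coordinates $\tau=t-a\phi$, $\sigma=\phi/a$ and $y=a\cos\theta$. The metric is
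\[
g=\frac{\Delta(d\tau+y^2d\sigma)^2-(a^2-y^2)(d\tau-r^2d\sigma)^2}{r^2+y^2}-(r^2+y^2)\Bigl(\frac{dr^2}\Delta+\frac{dy^2}{a^2-y^2}\Bigr).
\]
Let $d$ be its derivative with respect to $a$ at fixed $(M,\tau,\sigma,r,y)$. This is a stationary analytic representative of a nonzero element of $\cD$.

The volume form does not depend on $a$, so $d$ is trace-free. The displayed principal orthonormal coframe is only rescaled, so it varies by $\frac12d$ with no Lorentz rotation. The components of the Weyl tensor in that coframe are determined by $\Psi_2=-M(r-iy)^{-3}$, which does not depend on $a$. Hence the linearized Weyl spinors of $d$ vanish, and in particular $\sCd\sCd d=0$.

Take a real $h$ with $\oT h=d$, and put $\psi=i\oW h$ and $V=\Re\cA$, where $\cA$ is the vector field of $h$. Then $\psi$ is stationary, and \eqref{eq:AAB} gives
\[
\Im(\cM\psi)_{ab}=\nabla_{(a}V_{b)}+d_{ab}.
\]
Thus $\ob(\psi)\neq0$, and taking the trace gives $\nabla_aV^a=0$. By \cite[Lemma IV.4]{AAB}, every vacuum perturbation satisfies $\sC\sC\cM\oW h=c\Lie_\xi\oW h$ in all five components. Here the right side vanishes, so $\sCd\sCd\overline{\cM\psi}=0$. Therefore
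\[
\sCd\sCd\cM\psi=2i\,\sCd\sCd\Im\cM\psi=2i\,\sCd\sCd\sT V ,
\]
which is \eqref{eq:five}.

\emph{Part (d).} Necessity follows from (a). Suppose that $\psi$ solves the TME and \eqref{eq:TSI} on $\Omega$. We show that $\ob(\psi)=0$, and then glue the local solutions.

Let $\mathfrak k\cong\mathbb R^2$ be the span of $\partial_t$ and $\partial_\phi$. It is the space of Killing fields on every connected open set. Let $\mathscr G$ be the sheaf of real perturbations which are locally pure gauge. It is the quotient of the fine sheaf of vector fields by the constant sheaf $\mathfrak k$. Since $\Omega$ is homotopy equivalent to $S^2$, global sections of $\mathscr G$ are globally pure gauge, and
\[
H^1(\Omega,\mathscr G)\cong H^2(\Omega,\mathfrak k)\cong\mathfrak k .
\]
Let $\mathscr W$ be the sheaf of real vacuum perturbations whose class at each point lies in $\cD$. By Section~\ref{sec:D}, $\mathscr W/\mathscr G$ is the constant sheaf $\cD$. Hence there is an exact sequence
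\[
H^0(\Omega,\mathscr W)\to\cD\xrightarrow{\ \delta\ }\mathfrak k\to H^1(\Omega,\mathscr W)\to H^1(\Omega,\cD)=0 .
\]
Cover $\Omega$ by the complements of the two half-axes. Then $\delta d$ is, up to sign, the period around the axis of the gauge vector relating $d_+$ and $d_-$. By \eqref{eq:period} this period is $2\pi K$. So $\delta$ is onto, and its kernel is spanned by the variations of $M$ and $a$. We conclude that $H^1(\Omega,\mathscr W)=0$, and that every global section of $\mathscr W$ is a variation of $(M,a)$ plus a globally pure gauge term.

By (b), the latter statement applies to $\Im\cM\psi$. The values of $\dot M$ and of the variation of $Ma$ are given by the Abbott--Deser charges \cite{AD,vdM}. These are gauge invariant integrals over a sphere, linear in the perturbation, and for a vacuum perturbation they agree on homologous spheres.

The charges of $\Im\cM\psi$ vanish, by the following argument (compare \cite{vdM}). Fix $(t_0,r_0)\in O$. Multiply the Cauchy data of $\psi$ on $t=t_0$ by a function of $r$ with small compact support which equals $1$ near $r_0$. Solve the TME on the exterior with these data. The solution $\psi'$ equals $\psi$ near the sphere over $(t_0,r_0)$, and it vanishes near a distant sphere. Since $\Im\cM\psi'$ is a vacuum perturbation, its charges on the first sphere are zero. Hence $\ob(\psi)=0$ at every point of $\Omega$.

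Part (a) now gives an open cover of $\Omega$ and real vacuum perturbations $h_i$ with $\oW h_i=\psi$. By \eqref{eq:h} and Lemma~\ref{lem:onto}, we may take $h_i=\oT h_i'$ with $h_i'$ a real vacuum perturbation. On overlaps, \eqref{eq:cycle} holds with $d=h_i-h_j$ and $\beta=\oW(h'_i-h'_j)$. By Corollary~\ref{cor:iso}, the differences $h_i-h_j$ form a cocycle with values in $\mathscr W$. Since $H^1(\Omega,\mathscr W)=0$, we have $h_i-h_j=e_i-e_j$ for sections $e_i$ of $\mathscr W$. The fields $h_i-e_i$ glue to a real vacuum perturbation on $\Omega$ with extreme Weyl scalars $\psi$.
\end{proof}

\begin{example}
For $\lambda\in\mathbb C$, consider off the axis the pair
\[
\psi_0=0,\qquad \psi_4=\lambda\,\frac{r-M}{(r-ia\cos\theta)^4}\,\hat f,\qquad \hat f=\frac{1+\cos^2\theta}{\sin^2\theta}.
\]
In spin weight $-2$ one has $L\hat f=0$ and $\eth_+^2\hat f=2$. So the pair solves the TME and the classical TSI. By Corollary~\ref{cor:iso}, all the bounds in the proofs of Lemmas~\ref{lem:dim} and \ref{lem:sphere} are attained, so its class in $\mathbb H$ is nonzero for $\lambda\ne0$. Hence, for all $\lambda$ outside at most one real line, no real vacuum perturbation has these Weyl scalars, even locally.
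\end{example}

\section{Conclusions and outlook}

Theorem~\ref{thm:exact} removes the linearization, the type D condition and the vacuum condition from the identity of \cite{AAB}. It identifies the gauge vector $\cA^a$ with the variation of $c\,\xi^a$. On Einstein spacetimes it expresses the deformation tensor of $\xi$ as a second order operator acting on $\Psi_0$ and $\Psi_4$, with coefficients that depend on the metric.

Theorem~\ref{thm:conv} determines which pairs of Weyl scalars occur on the rotating Kerr exterior. Locally, the TSI must be replaced by the condition that $\Im\cM\psi$ be pure gauge. On the regions of part (d), the TME and the two classical TSI already produce a metric, and hence a vector field $V$ for which the other three TSI hold.

We have not treated the converse for $a=0$, where the bound in Lemma~\ref{lem:dim} becomes eight, or for nonzero cosmological constant. The construction also gives no estimates for $h$ in terms of $\psi$. It would be interesting to know whether the vector field $\Re\xi$ is useful for energy estimates in the nonlinear problem.

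\appendix
\section{Spin-weighted functions on the sphere}\label{app}

All functions in this appendix are smooth germs at a point of $S^2$. On spin weight $s$, let
\[
\eth_\pm=-\bigl(\partial_\theta\pm i\csc\theta\,\partial_\phi\mp s\cot\theta\bigr),\qquad L=s(s+1)-\eth_-\eth_+=s(s-1)-\eth_+\eth_- .
\]
The operators $L$ and $\partial_\phi$ commute with each other and with $\eth_\pm$. The operators $\eth_\pm$ and $L-\text{const}$ are elliptic, and so are onto on germs.

In a stereographic coordinate $\nu$ and the associated frame, with $P=1+\nu\bar\nu$, one has $\eth_+=P^{1-s}\partial_\nu P^s$ and $\eth_-=P^{1+s}\partial_{\bar\nu}P^{-s}$. The kernel of $\eth_+$ thus consists of the functions $P^{-s}F(\bar\nu)$ with $F$ holomorphic. Direct differentiation gives, for $\ell=0,1$, Bol's identity
\begin{equation}\label{eq:Bol}
\eth_-^{2\ell+1}\bigl(P^{-\ell}F(\bar\nu)\bigr)=P^{\ell+1}F^{(2\ell+1)}(\bar\nu).
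\end{equation}

\begin{lemma}\label{lem:sphere}
Let $\ell\in\{0,1\}$, let $X=L-\ell(\ell+1)$, and let $q$ be a polynomial in $\partial_\phi$. Let $B^s$ be the space of pairs $(f,\hat f)$ of spin weight $s$ with $Xf=0$ and $X\hat f=qf$. Let $\cY$ be the span of the harmonics ${}_{-\ell}Y_{\ell m}$, $|m|\le\ell$. Then
\[
\dim\Bigl(\ker(\eth_+^4|_{B^{-2}})\big/\,\eth_-^4B^2\Bigr)\le2\dim\ker(q|_\cY).
\]
\end{lemma}
\begin{proof}
The quotient is defined because $\eth_+^4\eth_-^4=L^2(L-2)^2$ on spin weight $2$. Let $E^s$ be the kernel of $X$ in spin weight $s$. We have $X=-\eth_-\eth_+$ in weights $\ell$ and $-\ell-1$, and $X=-\eth_+\eth_-$ in weights $\ell+1$ and $-\ell$. If $\ell=0$, the maps $\eth_-:E^2\to E^1$ and $\eth_-:E^{-1}\to E^{-2}$ are bijective, with inverse $\frac12\eth_+$. We first make three observations.

(i) \emph{If $e$ has weight $\ell$ and $\eth_+e=0$, then $e\in\eth_-^{2-\ell}E^2$.} Indeed, any solution of $\eth_-e'=e$ lies in $E^{\ell+1}$. For $\ell=0$, use in addition that $E^1=\eth_-E^2$.

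(ii) \emph{If $k$ has weight $-2$, $X^2k=0$ and $\eth_+^4k=0$, then $\eth_+^{\ell+3}k=0$.} Only $\ell=0$ needs an argument. In that case $k'=\eth_+^3k$ has weight $1$ and $\eth_+k'=0$, so $Lk'=2k'$. Since also $L^2k'=0$, we get $k'=0$.

(iii) \emph{The map $\pi=\eth_+^{2-\ell}$ sends $\ker(\eth_+^4|_{E^{-2}})$ into $\cY$, and its kernel there is contained in $\eth_-^4E^2$.} Let $f\in\ker(\eth_+^4|_{E^{-2}})$, and put $f'=\eth_+^{1-\ell}f\in E^{-\ell-1}$ and $Y=\pi f=\eth_+f'$. Then $\eth_-Y=-Xf'=0$, and $\eth_+^{2\ell+1}Y=0$ by (ii). The functions $\eth_+^jY$, $0\le j\le2\ell$, therefore satisfy a closed first order system and are determined by their values at a point. The space of such $Y$ has dimension at most $2\ell+1$ and contains $\cY$, so it equals $\cY$. If $Y=0$, then \eqref{eq:Bol} gives $f'=\eth_-^{2\ell+1}e$ with $\eth_+e=0$. By (i), $f\in\eth_-^4E^2$.

Now let $(f,\hat f)\in B^{-2}$ be annihilated by $\eth_+^4$. The function $\eth_+^{\ell+2}\hat f$ has weight $\ell$, so (ii) gives
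\[
\eth_+^{2\ell}\,q\pi f=X\eth_+^{\ell+2}\hat f=-\eth_-\eth_+^{\ell+3}\hat f=0 .
\]
As $\eth_+^{2\ell}$ is injective on $\cY$, it follows that $\pi f\in\ker(q|_\cY)$. The pairs with $\pi f=0$ thus have codimension at most $\dim\ker(q|_\cY)$.

For such a pair, (iii) gives $f=\eth_-^4w$ with $w\in E^2$. Solve $X\hat w=qw$ and subtract $\eth_-^4(w,\hat w)$. This leaves a pair $(0,\hat f)$ with $\hat f\in E^{-2}$, and by (iii) its class depends only on $\pi\hat f\in\cY$.

We claim that this class vanishes if $\pi\hat f\in q\cY$. Given $Y\in\cY$, use (i) to choose $w\in E^2$ with $\eth_-^{2-\ell}w=\eth_+^{2\ell}Y$, and solve $X\hat w=qw$. Then $\eth_-^{2+\ell}w$ is a fixed nonzero multiple of $Y$, and so $\eth_-^4w=0$. In weight $-\ell$, the operator $\eth_+^{2-\ell}\eth_-^{2-\ell}$ equals $-X$ if $\ell=1$ and $(L-2)X$ if $\ell=0$. Hence $\pi\eth_-^4\hat w$ is a fixed nonzero multiple of $qY$. Since $(0,\eth_-^4\hat w)\in\eth_-^4B^2$, the claim follows.

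The classes of the pairs $(0,\hat f)$ therefore span a space of dimension at most $\dim(\cY/q\cY)=\dim\ker(q|_\cY)$. Adding the two bounds proves the lemma.
\end{proof}

\end{document}
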